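# Quantifier elimination in ordered abelian groups via Ulm invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Cluckers–Halupczok theorem: in the theory of all ordered abelian groups, every $L_{\rm qe}$-formula is equivalent to one in family union form. In the torsion group $\mathbb QG/G$, the congruence predicates of $L_{\rm qe}$ describe a valuation and heights, and the dimension predicates give Ulm invariants. The theorem then follows from the extension step in the proof of Ulm's theorem and a nearest-point argument for the order.

## 1. Introduction

**Known results.** Robinson and Zakon [RZ] classified regular ordered abelian groups up to elementary equivalence. Gurevich [G1] reduced sentences about arbitrary ordered abelian groups to sentences about coloured chains. He later gave a simpler decidability proof that also allows quantifiers over convex subgroups [G3]. Relative quantifier elimination for formulas is due to Gurevich [G2] and Schmitt [S]; I know these two theses through the accounts in [CH, O].

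Cluckers and Halupczok [CH] gave an independent proof in a many-sorted language $L_{\rm qe}$. Theirs is the simplified form used in current work [HLT, O], and the simplest proof known to me.

**What is new.** We reprove their main theorem [CH, Theorem 1.8] in the same language, for all ordered abelian groups, and with the disjointness clause. The proof is a back-and-forth with two steps.

1. *Congruences* (Lemma 4). We extend maps between finite subgroups of $\mathbb QG/G$. Each step involves only one convex subgroup. There the Kaplansky–Mackey argument for Ulm's theorem [KM] applies, and the indices it needs are already symbols of the language. For Ulm invariants in back-and-forth arguments on torsion groups, see also [BE].
2. *Order* (Lemma 5). We move the origin to the parameter nearest to the new element. Again only one convex subgroup then matters.

The following parts of [CH] are no longer needed:

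- the second language $L_{\rm syn}$, the translations in both directions (§2.5), and the syntactic elimination criterion (Proposition 1.11);
- the definability of dimensions between different convex subgroups (Lemma 2.10);
- the coset-covering and digit-sum lemmas (3.2 and 3.3);
- the successive normalisations of inequalities and congruences (§3.3).

Some elementary observations are shared with [CH] and are reproved here. They are the definability remark in §2, Lemma 1, formulas (5) and (6), and the device of moving a residue class into a short interval. Invariants of related abelian groups already occur in Schmitt's language; see [CH, §1.5]. Unlike [CH], we use compactness and give no explicit rewriting procedure.

We use only three standard facts of model theory [H].

- Every structure has an $\aleph_1$-saturated elementary extension.
- The maps in a back-and-forth system preserve all formulas.
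- Let $\Delta$ be a set of formulas in fixed variables, closed under Boolean operations. If the $\Delta$-type of a tuple determines its type across all models of a theory, then each formula in those variables is equivalent to one in $\Delta$.

## 2. The theorem

Throughout, $G$ is an ordered abelian group, $H,J,K$ are convex subgroups, and $\langle g\rangle$ is the convex subgroup generated by $g$. The letter $p$ denotes a prime, and $m,n,r$ are positive integers. If $G/H$ is discrete, let $e_H\in G$ represent its least positive element. Otherwise call $G/H$ dense and put $e_H=0$. In both cases $e_H\in K$ for all $K\supsetneq H$.

For $a\notin nG$, let $s_n(a)$ be the largest $H$ with $a\notin H+nG$. For $a\in nG$, put $s_n(a)=0$. Define

$$
\begin{aligned}
\mathcal S_p&=\{s_p(a):a\in G\}, & H^{[n]}&=\textstyle\bigcap_{K\supsetneq H}(K+nG),\\
\mathcal T_p&=\{t_p(a):a\in G\}, & t_p(a)&=\textstyle\bigcup\{S\in\mathcal S_p:a\notin S\},\\
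\mathcal T_p^+&=\{K^+:K\in\mathcal T_p\}, & K^+&=\textstyle\bigcap\{S\in\mathcal S_p:S\supsetneq K\}.
\end{aligned}
$$

An empty union is $0$, and an empty intersection is the whole group. For $a\ne0$ we have $a\in t_p(a)^+\setminus t_p(a)$. If $K\subsetneq J$ in $\mathcal T_p$, then $K^+\subseteq J\subsetneq J^+$. So $\mathcal T_p^+$ is a copy of $\mathcal T_p$, as in [CH].

The language $L_{\rm qe}$ has the main sort $(G,0,+,-)$ and the *auxiliary sorts* $\mathcal S_p,\mathcal T_p,\mathcal T_p^+$. We call elements of the auxiliary sorts *levels*. One subgroup may be a level in several sorts.

The *auxiliary symbols* are inclusion between levels of any two sorts, and the following predicates of $H\in\mathcal S_p$, for $\ell\ge0$:

$$
G/H\text{ is discrete},\qquad
\dim_{\mathbb F_p}\frac{H^{[p^r]}+pG}{H^{[p^{r+1}]}+pG}=\ell,\qquad
\dim_{\mathbb F_p}\frac{H^{[p^r]}+pG}{H+pG}=\ell .
$$

An *auxiliary formula* uses only auxiliary sorts and symbols. It may contain quantifiers.

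The remaining symbols are ternary relations in $(x_1,x_2,H)$. With $a=x_1-x_2$ and $k\in\mathbb Z$, they are

$$
\begin{aligned}
a=_Hk&\iff a-ke_H\in H, & a\equiv_{n,H}k&\iff a-ke_H\in H+nG,\\
a<_Hk&\iff a-ke_H<H, & a\equiv^{[m]}_{n,H}0&\iff a\in H^{[m]}+nG.
\end{aligned}
$$

The relation $\equiv^{[m]}_{n,H}$ is present only for $H$ in a sort $\mathcal S_p$.

All of this is uniformly interpretable in $(G,+,<)$. Indeed, $\langle g\rangle+nG=[0,n|g|]+nG$ is definable. We have $H^{[n]}=\bigcap_{g\notin H}(\langle g\rangle+nG)$, and $s_n(a)=\{g:a\notin\langle g\rangle+nG\}$ for $a\notin nG$.

**Theorem** ([CH, Theorem 1.8]). *In the theory of ordered abelian groups, every $L_{\rm qe}$-formula $\varphi(\bar x,\bar\eta)$, with $\bar x$ main and $\bar\eta$ auxiliary variables, is equivalent to one in family union form*

$$\bigvee_{i=1}^k\exists\bar\theta\,\big(\xi_i(\bar\eta,\bar\theta)\wedge\psi_i(\bar x,\bar\theta)\big).$$

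*Here $\bar\theta$ are auxiliary variables, the $\xi_i$ are auxiliary formulas, and the $\psi_i$ are conjunctions of literals. For each value of $(\bar x,\bar\eta)$, at most one pair $(i,\bar\theta)$ satisfies $\xi_i\wedge\psi_i$.*

## 3. The language, read in the divisible hull

Let $V=\mathbb QG$ be the ordered divisible hull, and let $\pi:V\to D=V/G$ be the quotient map. The group $D$ is torsion. Each $\mathbb QH$ is convex in $V$, and $\mathbb QH\cap G=H$.

### Order

The subspace $\mathbb QH+\mathbb Qe_H$ is convex. Define $o_H:V\to\mathbb Q\cup\{\pm\infty\}$ to be $0$ on $\mathbb QH$ and, if $G/H$ is discrete, to be $q$ on $qe_H+\mathbb QH$. Elsewhere let it be $\pm\infty$, according to sign.

This function is weakly increasing and commutes with multiplication by nonzero rationals. It satisfies $o_H(z+w)=o_H(z)+o_H(w)$ when $o_H(z)$ is finite. Also,

$$H\subsetneq K,\ o_K(z)\neq0\ \Longrightarrow\ o_H(z)=\pm\infty,\text{ with the sign of }o_K(z).\tag{1}$$

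Once we know whether $G/H$ is discrete, the atoms $a=_Hk$ and $a<_Hk$ carry exactly the information $o_H(a)$.

### Congruences

Put

$$D_H=\pi(\mathbb QH),\qquad D_H(q)=\pi(qe_H)+D_H\quad(q\in\mathbb Q/\mathbb Z),\qquad E_H=\bigcap_{K\supsetneq H}D_K .$$

The group $D_H$ is divisible. Hence each set $D_H(q)$ or $mE_H$ is a union of cosets of $D_H$ inside $E_H$. For $a\in G$,

$$a\equiv_{n,H}k\iff\pi(a/n)\in D_H(k/n),\tag{2}$$

$$a\equiv^{[mn]}_{n,H}0\iff\pi(a/n)\in mE_H.\tag{3}$$

Here (2) is the definition divided by $n$. It shows that $\pi(a/n)\in E_H$ if and only if $a\in H^{[n]}$. This gives (3), because the solutions of $mu=\pi(a/n)$ are the elements $\pi((a+ng)/mn)$ with $g\in G$. Every atom $\equiv^{[m]}_{n,H}$ is covered by (3), since $mG\subseteq H^{[m]}$ lets us replace $n$ by $\gcd(m,n)$.

Write $U[p]=\{u\in U:pu=0\}$. The map $a\mapsto\pi(a/p)$ induces $G/pG\cong D[p]$. By (3), the dimension predicates of $H\in\mathcal S_p$ therefore specify the indices

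$$\big[U[p]:W[p]\big]\in\mathbb N\cup\{\infty\},\qquad U=p^jE_H,\quad W=p^{j+1}E_H\text{ or }D_H\qquad(j\ge0).\tag{4}$$

The first choice of $W$ gives the Ulm invariants of $E_H$ at finite heights.

For $u=\pi(a/n)\ne0$, put $v(u)=s_n(a)$. By (2), this is the largest $H$ with $u\notin D_H$. Equivalently, it is the unique $H$ with $u\in E_H\setminus D_H$.

**Lemma 1.**

(a) *For every $a\in G$, we have $s_{p^r}(a)\in\mathcal S_p$.*

(b) *If $G/H$ is discrete, then $E_H=\bigcup_qD_H(q)$ is divisible, and $H\in\mathcal S_p$ for every $p$. In particular, discreteness of $G/H$ is expressed by an auxiliary formula on every auxiliary sort.*

*Proof.* (a) We may assume $u=\pi(a/p^r)\neq0$. Let $H=v(u)$. Some multiple $w$ of $u$ has $w\notin D_H$ and $pw\in D_H$. Choose $d\in D_H$ with $pd=pw$. Then $w-d\in E_H\setminus D_H$ has order $p$, so $H=v(w-d)\in\mathcal S_p$.

(b) The least convex subgroup above $H$ is $H+\mathbb Ze_H$, which gives the description of $E_H$. Also $H=s_p(e_H)$. ∎

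### Values

The *values* of $a\in G$ are the levels $s_{p^r}(a)\in\mathcal S_p$, $t_p(a)\in\mathcal T_p$ and $t_p(a)^+\in\mathcal T_p^+$, for all $p$ and $r$. For $\theta,\zeta$ in the corresponding sorts,

$$\theta=s_{p^r}(a)\iff a\equiv^{[p^r]}_{p^r,\theta}0\ \wedge\ (a\not\equiv_{p^r,\theta}0\vee\theta=0),\tag{5}$$

$$(\theta,\zeta)=(t_p(a),t_p(a)^+)\iff\zeta=\theta^+\ \wedge\ a=_\zeta0\ \wedge\ (a\neq_\theta0\vee\theta=0).\tag{6}$$

In each line, the atom just before the bracket says that $\theta$ contains the value, and the bracket says that $\theta$ is contained in it.

The conditions $\theta=0$ and $\zeta=\theta^+$ are auxiliary formulas. The first says that $\theta$ is least in its sort. The second says that $\zeta$ is the largest level in $\mathcal T_p^+$ contained in every $S\in\mathcal S_p$ with $S\supsetneq\theta$.

A set $B$ of levels *covers* a subgroup $A\subseteq G$ if it contains the values of all elements of $A$. Then $0\in B$, and

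$$0\ne u\in\pi(\mathbb QA)\ \Longrightarrow\ v(u)\in B\cap\mathcal S_p\text{ for some }p\text{ dividing the order of }u.\tag{7}$$

Indeed, the nonzero primary components $u_p$ of $u$ have the form $\pi(a/p^r)$ with $a\in A$, and $v(u)=\max_p v(u_p)$.

## 4. Good pairs

Let $G,G'$ be $\aleph_1$-saturated. Define $V'$, $D'$ and $\pi:V'\to D'$ as for $G$. Let $\sigma:H\mapsto H'$ map a countable set $B$ of levels of $G$ to levels of $G'$. Assume that $\sigma$ is *elementary*, meaning that it preserves sorts and all auxiliary formulas. It then preserves inclusions, the level $0$, discreteness and the indices (4).

Say that $u\in D$ and $u'\in D'$ *match at* $H\in B$ if

- $u\in D_H(q)\iff u'\in D_{H'}(q)$ for all $q$; and
- when $H$ is in a sort $\mathcal S_p$, also $u\in mE_H\iff u'\in mE_{H'}$ for all $m$.

Write $u\sim u'$ if they match at every $H\in B$. We have $0\sim0$, because $0\in D_H(q)$ exactly when $G/H$ is dense or $q=0$ in $\mathbb Q/\mathbb Z$.

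**Lemma 2.**

(a) *If $u\ne0$, and $u,u'$ match at $K=v(u)\in B\cap\mathcal S_p$, then $u\sim u'$.*

(b) *If $u_p\sim u'_p$ for all $p$, then $u\sim u'$. For elements of $p$-power order, only $m=p^j$ need be tested.*

*Proof.* (a) We have $u\in E_K\setminus D_K$, and hence $u'\in E_{K'}\setminus D_{K'}$. At a level $H\subsetneq K$, both elements fail every test, since $E_H\subseteq D_K$. At a level $H\supsetneq K$, they lie in $D_H$ and $D_{H'}$, so both behave like $0$.

(b) For a subgroup $U$ of a torsion group, $u\in c+U$ if and only if $u_p\in c_p+U$ for all $p$. Also $\pi(qe_H)_p=\pi(q_pe_H)$. This proves the first statement. The second holds because integers prime to $p$ act invertibly on the $p$-primary part of $E_H$. ∎

Let $f:A\to A'$ be an isomorphism between finitely generated subgroups of $G$ and $G'$. Call $(f,\sigma)$ a *good pair* if $B$ covers $A$ and $f\cup\sigma$ preserves all $L_{\rm qe}$-literals. By (5) and (6), $\sigma$ then sends the values of $a$ to those of $fa$. So the inverse of a good pair is good.

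We always extend $f$ linearly to $\mathbb QA$. By §3, preserving literals means precisely that

$$o_H(z)=o_{H'}(fz)\quad\text{and}\quad\pi z\sim\pi fz\qquad(z\in\mathbb QA,\ H\in B).\tag{8}$$

Taking $H=0$ shows that $f$ preserves order, and that $z\in G\iff fz\in G'$.

**Lemma 3.** *A good pair stays good when $\sigma$ is extended to any countable elementary map.*

*Proof.* The second half of (8) persists by (7) and Lemma 2(a).

For the first half, it suffices to consider $0\ne a\in A$. Let $H$ be a new level in $\mathcal S_p$, $\mathcal T_p$ or $\mathcal T_p^+$, and put $K=t_p(a)$. Every member of $\mathcal S_p$ is contained in $K$ or contains $K^+$. The same holds for $H$, which is a union or an intersection of such members. If $H\supseteq K^+$, then $o_H(a)=0=o_{H'}(fa)$. If $H\subseteq K$, use $o_K(a)=o_{K'}(fa)\ne0$ and (1). ∎

## 5. The two extension lemmas

In this section $(f,\sigma)$ is a good pair as above, and $B$ covers a subgroup $C\supseteq A$ of $G$.

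**Lemma 4** (congruences). *Let $P\subseteq R$ be finite subgroups of $\pi(\mathbb QC)$. Let $\phi:P\to D'$ be a homomorphism with $u\sim\phi u$ for all $u\in P$. Then $\phi$ extends to a homomorphism on $R$ with the same property.*

*Proof.* By Lemma 2(b) and induction, we may assume that $R$ is a $p$-group and $[R:P]=p$. Choose $x\in R\setminus P$ with $H=v(x)$ as small as possible. Subject to that, make its height $h=\sup\{j:x\in p^jE_H\}\le\infty$ as large as possible. Then $H\in B\cap\mathcal S_p$ by (7), and

$$\text{each of the groups }D_H,\ p^jE_H\text{ contains }x\text{ or is disjoint from }x+P.\tag{9}$$

It suffices to find $y\in E_{H'}$ with $py=\phi(px)$ such that $a+ix$ and $\phi a+iy$ match at the single level $H$, for all $a\in P$ and $0<i<p$. Indeed, $x\mapsto y$ then extends $\phi$ to a homomorphism. Matching at a level $K\supsetneq H$ is inherited from $a\sim\phi a$, because $x\in D_K$ and $y\in D_{K'}$. Since $v(a+ix)\supseteq H$, (7) and Lemma 2(a) give matching at all levels.

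*Suppose $G/H$ is discrete.* Then $x\in D_H(q)$ for some $q$, so $\phi(px)\in D_{H'}(pq)$. As $D_{H'}$ is divisible, there is $y\in D_{H'}(q)$ with $py=\phi(px)$. Adding $ix$ or $iy$ shifts the labels of the cosets $D_H(\cdot)$ or $D_{H'}(\cdot)$ by $iq$. It also preserves $mE_H=E_H$ or $mE_{H'}=E_{H'}$. So matching follows from $a\sim\phi a$.

*Suppose $G/H$ is dense.* Then only the groups in (9) need be tested. For each such group $Z$, write $Z'$ for its counterpart in $D'$.

*Claim. If $U,W$ are as in (4) and $x\in U\setminus(P+W)$, then some $y\in U'\setminus(\phi P+W')$ satisfies $py=\phi(px)$.*

The groups $pU$ and $pW$ are again among those in (9). Consider

$$X=\{z\in U:pz-px\in pW\},\qquad X'=\{z\in U':pz-\phi(px)\in pW'\}.$$

Since $px\in pU$, we have $\phi(px)\in pU'$, so $X'$ is nonempty. Thus $X$ is a coset of $U[p]+W$, and $X'$ is a coset of $U'[p]+W'$. By (4), the sets $X/W$ and $X'/W'$ have the same finite size or are both infinite.

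For $a,b\in P$, matching gives

$$a\in X\iff\phi a\in X',\qquad a-b\in W\iff\phi a-\phi b\in W'.$$

So the number of cosets in $X/W$ meeting $P$ equals the number of cosets in $X'/W'$ meeting $\phi P$, and this number is finite. The coset $x+W$ misses $P$. Hence some coset in $X'/W'$ misses $\phi P$. By the definition of $X'$, it contains a $y$ with $py=\phi(px)$. This proves the claim.

If $h<\infty$, apply the claim with $U=p^hE_H$ and $W=p^{h+1}E_H$. If $h=\infty$, apply it with $U=p^jE_H$ and $W=D_H$ for each $j$. By saturation, one $y$ then works for all $j$: writing $y=\pi(b/n)$ with $n=|R|$, the requirements are first-order conditions on $b\in G'$ by (2) and (3).

Now let $Z$ be a group in (9). If $x\in Z$, then $y\in Z'$, and the test reduces to $a\sim\phi a$. Otherwise $Z$ misses $x+P$, and $Z'$ misses $y+\phi P$. As $i$ is invertible modulo $p$, it follows that $a+ix\notin Z$ and $\phi a+iy\notin Z'$. ∎

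**Lemma 5** (order). *Let $x\in\mathbb QC\setminus\mathbb QA$, and let $\emptyset\ne F\subseteq\mathbb QA$ and $B_0\subseteq B$ be finite. Suppose $w\in D'$ satisfies $\pi(x-a)\sim w-\pi fa$ for all $a\in F$. Then there is $x'\in V'$ with $\pi x'=w$ and*

$$o_J(x-a)=o_{J'}(x'-fa)\qquad(a\in F,\ J\in B_0).$$

*Proof.* After translating and possibly changing signs, we may assume that $0$ is a point of $F$ nearest to $x$, and that $x>0$. Then $\pi x\sim w$, and every positive $a\in F$ satisfies $a\ge2x$.

Enlarge $B_0$ within $B$ to contain $0$, the level $v(\pi x)$ if $\pi x\ne0$, and $t_2(nx)^+$ for some $nx\in C$. Then $B_0$ has consecutive groups $K\subsetneq H$ with $x\in\mathbb QH\setminus\mathbb QK$. We find $x'\in\mathbb QH'$ such that

$$\pi x'=w,\qquad o_{K'}(x')=o_K(x),\qquad 3x'\le2fa\ \text{ for all positive }a\in F.\tag{10}$$

*Suppose $q=o_K(x)$ is finite.* Then $q>0$, the quotient $G/K$ is discrete, and $w\in D_{K'}(q)$. Take a preimage $x'\in qe_{K'}+\mathbb QK'$ of $w$. It works, because $o_{K'}(2fa)\ge4q>3q$ for positive $a\in F$.

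*Suppose $o_K(x)=\infty$.* Then $o_{K'}(fa)=\infty$ for all positive $a\in F$. There is $g\in H'$ with $o_{K'}(g)=\infty$ and $3g\le fa$ for these $a$. If $G'/K'$ is dense, take $g$ positive and small enough in the nontrivial dense group $H'/K'$. If it is discrete, every $ne_{K'}$ lies in $H'$ and satisfies the inequalities, so saturation gives $g$.

As $\pi x\in D_H$, either $\pi x=0$ or $v(\pi x)\subseteq K$. Matching at $0$ or at $v(\pi x)$ gives $w\in E_{K'}\subseteq D_{\langle g\rangle}$. So $w$ has a preimage bounded in absolute value by a multiple of $g$. Adding an integer multiple of $g$, we obtain a preimage $x'\in[g,2g]$. It satisfies (10).

In both cases $x'>0$, and $o_J(x)=o_{J'}(x')$ for all $J\in B_0$. Indeed, both sides are $0$ for $J\supseteq H$, and both are $\infty$ for $J\subsetneq K$ by (1).

If this common value is finite, the conclusion at $J$ follows from additivity and (8). Suppose it is $\infty$. For $a\le0$ in $F$, we have $x-a\ge x$ and $x'-fa\ge x'$, so both sides of the conclusion are $\infty$. For $a>0$, we have $x-a\le-x$ and $x'-fa\le-x'/2$, so both are $-\infty$. ∎

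## 6. Proof of the theorem

**Good pairs form a back-and-forth system.** By symmetry it suffices to go forth from a good pair $(f,\sigma)$. By saturation and Lemma 3, we can add any countable set of levels to $B$. So let $b\in G$, and assume that $B$ covers $C=A+\mathbb Zb$. If $b\in\mathbb QA$, then by (8) the linear extension of $f$ is already good on $C$.

Otherwise we seek $b'\in G'$ such that extending $f$ by $b\mapsto b'$ preserves all literals on $C\cup B$. By saturation we need only treat finitely many literals. It therefore suffices to obtain (8) for finitely many $z\in\mathbb QC\setminus\mathbb QA$, with $H$ in a finite set $B_0$. Choose $N\ge1$, put $x=b/N$, and choose a finite nonempty $F\subseteq\mathbb QA$, so that each of these $z$ has the form

$$z=i(x-a),\qquad 0\neq i\in\mathbb Z,\quad a\in F.$$

Let $P$ be the finite group generated by $\pi F$. By (8), $f$ induces a homomorphism $\phi:P\to D'$ with $u\sim\phi u$. Extend it to $P+\mathbb Z\pi x$ by Lemma 4. Apply Lemma 5 with $w=\phi\pi x$ to obtain $x'$, and put $b'=Nx'$.

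Then $\pi b'=\phi\pi b=0$, so $b'\in G'$. The image $z'=i(x'-fa)$ of $z$ satisfies $\pi z\sim\phi\pi z=\pi z'$, and $o_H(z)=o_{H'}(z')$ for $H\in B_0$. This is what we needed. Consequently, good pairs preserve all formulas.

**Family union form.** Fix variables $\bar x,\bar\eta$. Call a formula *basic* if it has the form $\chi(\bar x,\bar\tau)$, where

- $\chi(\bar x,\bar\theta)$ is a Boolean combination of atoms and auxiliary formulas; and
- each entry of $\bar\tau$ is one of the variables $\bar\eta$ or a value of a $\mathbb Z$-linear combination of $\bar x$.

Basic formulas are expressible in $L_{\rm qe}$ by (5) and (6), and they are closed under Boolean operations.

Suppose two tuples satisfy the same basic formulas. We may take their models to be $\aleph_1$-saturated. Send each linear combination, value and auxiliary entry of the first tuple to the corresponding one of the second. This is a good pair, so the tuples have the same type. By compactness, $\varphi$ is equivalent to a basic formula $\chi(\bar x,\bar\tau)$.

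We may assume that the values $t_p(\cdot)$ and $t_p(\cdot)^+$ occur in $\bar\tau$ in pairs. By (5) and (6), the formula

$$\bar\theta=\bar\tau\ \wedge\ \chi(\bar x,\bar\theta)$$

is then a Boolean combination of atoms in $(\bar x,\bar\theta)$ and auxiliary formulas in $(\bar\eta,\bar\theta)$. Write it as a disjunction of mutually exclusive conjunctions $\xi_i(\bar\eta,\bar\theta)\wedge\psi_i(\bar x,\bar\theta)$. Then $\varphi$ is equivalent to $\bigvee_i\exists\bar\theta\,(\xi_i\wedge\psi_i)$. At most one pair $(i,\bar\theta)$ works, because $\bar\theta$ must equal $\bar\tau$ and the disjuncts are exclusive. ∎

## 7. Complement: the second language

The proof also gives the companion result [CH, Theorem 1.13], which was not used above. The language $L_{\rm syn}$ has the same auxiliary part, the main sort $(G,0,+,-,<,(\equiv_n)_n)$, and function symbols $s_{p^r}$ and $t_p$. It also has unary predicates for the following properties of $a$:

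1. $a=_Hk$ for some $H$ with $G/H$ discrete, where $k\ne0$;
2. $a\equiv_{n,H}k$ for some $H$ with $G/H$ discrete, where $0<k<n$;
3. $a\equiv^{[p^{r+j}]}_{p^r,H}0$ and $a\not\equiv_{p^r,H}0$ for some $H\in\mathcal S_p$, where $j\ge0$.

**Corollary.** *Every $L_{\rm syn}$-formula is equivalent to an $L_{\rm syn}$-formula in family union form.*

*Proof.* Define basic formulas using $L_{\rm syn}$-atoms and only the values $s_{p^r}$ and $t_p$. Two tuples satisfying the same basic formulas give maps $f$ and $\sigma$ as before. We extend $\sigma$ to the levels $t_p(a)^+$ by the auxiliary definability of $K\mapsto K^+$. We must check that $(f,\sigma)$ is good.

The only possible witnesses $H$ in properties 1, 2 and 3 are $t_p(a)$ (for any $p$, by Lemma 1(b)), $s_n(a)$ and $s_{p^r}(a)$ respectively. So the sign of $a$ and property 1 determine $o_{t_p(a)}(a)$. The proof of Lemma 3 then gives the first half of (8).

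The relation $\equiv_{p^r}$ determines whether $u=\pi(a/p^r)$ is zero. If it is not, let $K=v(u)$. Then $u\in D_K(q)$ forces $G/K$ to be discrete and $q=k/p^r$ with $0<k<p^r$. Hence properties 2 and 3 determine which sets $D_K(q)$ and $p^jE_K$ contain $u$. Lemma 2 gives the second half of (8).

The rest of §6 applies unchanged, with $\bar\theta=\bar\tau$ now a conjunction of atoms. ∎
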